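\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fdc}{\overset{\mathrm{f.d.}}{\Rightarrow}}
\newcommand{\tp}{\overset{\PP}{\to}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Corr}{Corr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Scaling limits of random processes with immigration\\ under arbitrary dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
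Let $(X_k,\xi_k)$ be independent copies of a pair $(X,\xi)$, where $X$ is a c\`adl\`ag process and $\xi>0$ is attracted to an $\alpha$-stable law. Put $Y(t):=\sum_{k\ge0}X_{k+1}(t-\xi_1-\ldots-\xi_k)$. Iksanov, Marynych and Meiners found the scaling limits of $Y$ for $\alpha\ne1$. When the fluctuations caused by $X$ and by $\xi$ are comparable, they assumed $X$ and $\xi$ independent and left the dependent case open. We solve this problem for all $\alpha\in(0,2]$. For $\alpha<2$ the dependence does not affect the limit. For $\alpha=2$ a limit exists if, and only if, an averaged correlation of $X$ and $\xi$ converges, and this correlation then enters the limit. Both results follow from limit theorems which require neither moments of $X$ nor a Lindeberg condition, and which for $\alpha\ge1$ include a necessary and sufficient condition for convergence.
\end{abstract}

\section{Introduction}

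\subsection{Random processes with immigration}

Let $D$ be the space of c\`adl\`ag functions on $[0,\infty)$, each extended by zero to the negative half-line. Consider a process $X$ with paths in $D$ and a nondegenerate positive random variable $\xi$. No assumption is made on how they depend on each other. Given independent copies $(X_k,\xi_k)_{k\ge1}$ of $(X,\xi)$, put $S_0:=0$, $S_k:=\xi_1+\ldots+\xi_k$, $\nu(t):=\#\{k\ge0:S_k\le t\}$, $U(t):=\E\nu(t)$ and $\mu:=\E\xi$. Following \cite{IMM}, we call
\[
Y(t):=\sum_{k\ge0}X_{k+1}(t-S_k)
\]
a \emph{random process with immigration}. For a centering function $h\in D$, usually $h(t)=\E X(t)$, put $\bar X:=X-h$. Then
\begin{equation}\label{decomp}
Y(t)=\sum_{k\ge0}\bar X_{k+1}(t-S_k)+\sum_{k\ge0}h(t-S_k).
\end{equation}

\subsection{Weak convergence and the problem of dependence}

The main results of Iksanov, Marynych and Meiners \cite[Theorems 2.4 and 2.5]{IMM} give the finite-dimensional limits of $(Y(ut))_{u>0}$ when $X$ is square integrable and $\xi$ is attracted to a stable law of index $\alpha\ne1$. Independence of $X$ and $\xi$ is assumed there whenever the summands in \eqref{decomp} fluctuate on the same scale. For $\alpha<1$ it is also assumed when the first summand dominates. The joint convergence of the summands for dependent $X$ and $\xi$ is posed as an open problem in \cite[Section 1.2]{IMM}.

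The answer depends on whether $\alpha<2$ or $\alpha=2$. Theorem \ref{T1} shows that for $\alpha<2$ the independence assumption can be deleted. It also covers $\alpha=1$ and, for $\alpha<1$, all real indices of regular variation. For $\alpha=2$ the conclusion of \cite{IMM} may fail under dependence, even if $\Var\xi=\infty$. Theorem \ref{T2} gives the limit and the exact condition for its existence. Theorems \ref{T3} and \ref{T4} dispense with second moments and the Lindeberg condition. In that generality dependence can affect the limit for $\alpha<2$ as well.

We only treat finite-dimensional distributions, since the limits may be white noises. For $\alpha<1$ we give sufficient conditions but no converse.

\subsection{Bibliographic comments and known results}

The second summand in \eqref{decomp} was studied in \cite{I13,IMM14,IKMS}; see also the book \cite{book}. Dong and Iksanov \cite{DI} extended the Gaussian limit theorem for the first summand to general arrival times obeying a law of large numbers. Marynych and Verovkin \cite{MV} proved functional convergence for $\alpha<1$ when the second summand dominates. Both papers allow dependence, but in each only one summand contributes to the limit. For Poisson arrivals independent of the responses, non-Gaussian limits appear in \cite{Lane,KMS}. If $X$ is constant in time, $Y$ is a coupled continuous time random walk, and its limits are known; see \cite{BMS,SH}, and \cite{MS} for time-dependent jumps.

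Several ingredients of our proofs are borrowed. Replacing $X$ by $X-h\xi/\mu$ adapts a classical device for renewal reward processes \cite{Smith}. Conditional characteristic functions are used as in Jakubowski's principle of conditioning \cite{Jak}. That Gaussian and stable limits of sums of i.i.d.\ vectors are independent is well known \cite{RG}. For $\alpha<1$ we discard the most recent immigrants as in \cite{IKMS}.

\subsection{Additional definitions}

Unspecified limits are taken as $t\to\infty$, and $\fdc$ denotes convergence of finite-dimensional distributions. We write $\lesssim$ for an inequality up to a constant factor, and $x_+^p:=x^p\1_{\{x>0\}}$. Functions $\psi_t$ \emph{converge continuously a.e.}\ to $\psi$ if, for Lebesgue-almost every $y$, $\psi_t(y_t)\to\psi(y)$ whenever $y_t\to y$. The law of $\xi$ is \emph{spread out} if some $S_k$ has an absolutely continuous component.

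For square integrable $X$ put $f(u,w):=\Cov[X(u),X(w)]$ and $v(t):=f(t,t)$. We say that $f$ is \emph{uniformly regularly varying in strips}, with limit function $C$, if for each $w\ge0$
\[
f(ut,(u+w)t)/v(t)\to C(u,u+w)\quad\text{locally uniformly in }u>0.
\]
We extend $C$ by symmetry and put $C(u,w):=0$ if $u\wedge w\le0$. The function $C$ may vanish off the diagonal. This is the fictitious case of \cite{IMM}; like \cite{DI}, we require uniformity in that case too.

\section{Main results}

\subsection{Domains of attraction}

Throughout, $\xi$ belongs to the domain of attraction of an $\alpha$-stable law, $\alpha\in(0,2]$. We use two scales: $n(t)$ is the order of $\nu(t)$, and $r(t)$ is the order of its fluctuations.

If $\alpha<1$, put $n(t):=r(t):=1/\PP\{\xi>t\}$. Let $W$ be a subordinator with Laplace exponent $\Phi(\lambda):=\Gamma(1-\alpha)\lambda^\alpha$ and let $W^\leftarrow$ be its inverse. The potential measure of $W$ is $U_\infty(\dd x)=q(x)\dd x$, where $q(x):=x_+^{\alpha-1}/(\Gamma(\alpha)\Gamma(1-\alpha))$.

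If $\alpha\ge1$, put $n(t):=t/\E[\xi\wedge t]$. Choose a nondecreasing $c(t)\to\infty$ such that
\[
n(t)\PP\{\xi>c(t)\}\to1\quad(\alpha<2),\qquad n(t)\Var[\xi\wedge c(t)]/c(t)^2\to1\quad(\alpha=2).
\]
Put $m_t:=\mu$ if $\alpha>1$, $m_t:=\E[\xi\wedge c(t)]$ if $\alpha=1$, and $r(t):=c(t)/m_t$. Let $\mathcal S_\alpha$ be the L\'evy process with $\E e^{\ii\theta\mathcal S_\alpha(1)}=e^{-\Lambda_\alpha(\theta)}$, where $\Lambda_2(\theta):=\theta^2/2$,
\[
\Lambda_\alpha(\theta):=\int_0^\infty(1-e^{-\ii\theta x}-\ii\theta x)\frac{\alpha\,\dd x}{x^{\alpha+1}}\quad(1<\alpha<2),\qquad
\Lambda_1(\theta):=\int_0^\infty(1-e^{-\ii\theta x}-\ii\theta(x\wedge1))\frac{\dd x}{x^2}.
\]

Let $a$ be a normalizing function, regularly varying of index $H$. Then $g:=a/r$ is regularly varying of index $\rho$, where $\rho:=H-\alpha$ for $\alpha<1$ and $\rho:=H-1/\alpha$ for $\alpha\ge1$. Put
\[
Y_t^{(1)}(u):=\frac{\sum_k\bar X_{k+1}(ut-S_k)}{a(t)},\qquad
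Y_t^{(2)}(u):=\frac{\sum_kh(ut-S_k)-m_t^{-1}\int_0^{ut}h(y)\dd y}{a(t)},
\]
where the integral term is omitted if $\alpha<1$, and let $Y_t:=Y_t^{(1)}+Y_t^{(2)}$. We always assume the following.

\begin{itemize}
\item[(H)] $h(s)=O(g(s))$ as $s\to\infty$. If $\alpha\ge1$, then moreover $H>0$ and the total variation of $h$ on $[s,2s]$ is $O(g(s))$.
\end{itemize}

For eventually monotone $h$ the bound on the variation follows from $h=O(g)$.

\subsection{Scaling limits for square integrable responses}

The next condition concerns the law of $X$ only.

\begin{itemize}
\item[(G)] $X$ is square integrable, $h=\E X$, $v\in D$, and
\[
n(t)v(t)/a(t)^2\to A^2\ \ (0\le A<\infty),\qquad h(t)/g(t)\to B\in\R.
\]
If $A>0$, then $f$ is uniformly regularly varying in strips with limit function $C$, and
\begin{equation}\label{lind}
\E[\bar X(t)^2\1_{\{|\bar X(t)|>\delta a(t)\}}]=o(v(t))\quad\text{for all }\delta>0.
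\end{equation}
\end{itemize}

If $A=0$ we put $C:=0$. For $\alpha\ge1$, $V$ denotes a centered Gaussian process with covariance $\int_0^\infty C(u-y,w-y)\dd y$. For $\alpha<1$, $Z$ denotes a process which, given $W$, is centered Gaussian with covariance $\int C(u-y,w-y)\dd W^\leftarrow(y)$. Such integrals are a.s.\ finite for all $H\in\R$, because $W^\leftarrow$ is a.s.\ constant near each fixed positive point.

\begin{thm}\label{T1}
Assume {\rm(H)} and {\rm(G)}. If $\alpha\in(0,1)$, then
\[
\big(Y^{(1)}_t(u),Y^{(2)}_t(u)\big)\ \fdc\ \Big(AZ(u),\ B\int_{[0,u]}(u-y)^\rho\,\dd W^\leftarrow(y)\Big).
\]
If $\alpha\in[1,2)$, then, with $V$ and $\mathcal S_\alpha$ independent,
\begin{equation}\label{lim}
\big(Y^{(1)}_t(u),Y^{(2)}_t(u)\big)\ \fdc\ \Big(AV(u),\ B\int_0^u(u-y)^\rho\,\dd\mathcal S_\alpha(y)\Big).
\end{equation}
\end{thm}

For $\alpha=2$ put $\gamma(s):=\Corr[X(s),\xi\wedge c(s)]$, with $\gamma(s):=0$ if a variance vanishes.

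\begin{thm}\label{T2}
Assume {\rm(H)}, {\rm(G)} and $\alpha=2$. If $AB=0$, then \eqref{lim} holds. If $AB\neq0$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $Y_t(1)$ converges in distribution;
\item[\rm(ii)] the finite-dimensional distributions of $(Y^{(1)}_t,Y^{(2)}_t)$ converge;
\item[\rm(iii)] $\nu(t)^{-1}\sum_{k<\nu(t)}\gamma(t-S_k)\tp\kappa$ for a constant $\kappa$.
\end{itemize}
In this case the limit in {\rm(ii)} is the centered Gaussian pair with the same marginal processes as in \eqref{lim} and with cross-covariance $-\kappa AB\int_0^\infty(u-y)_+^\rho(w-y)_+^\rho\dd y$. Thus $Y_t$ converges to a centered Gaussian process with covariance
\[
\int_0^{u\wedge w}\Big(A^2C(u-y,w-y)+(B^2-2\kappa AB)(u-y)^\rho(w-y)^\rho\Big)\dd y .
\]
Condition {\rm(iii)} holds if $\gamma(t)\to\kappa$. If the law of $\xi$ is spread out, {\rm(iii)} is equivalent to $t^{-1}\int_0^t\gamma(s)\dd s\to\kappa$.
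\end{thm}

\begin{rem}
In the notation of \cite{IMM} (whose $c$ is $\mu^{1/\alpha}$ times ours), Theorem 2.4 there corresponds to $A^2=(1-p)(1+\beta)/\mu$ and $B=\sqrt p\,\mu^{-1-1/\alpha}$. Theorem 2.5 there corresponds to $A^2=1-q$ and $B=\sqrt q$. So the limit found in \cite{IMM} persists under dependence if $\alpha<2$, while for $\alpha=2$ and $p\in(0,1)$ it persists exactly when (iii) holds with $\kappa=0$. We do not need the restrictions $\beta,\rho\ge-\alpha$, nor the monotone equivalents required in \cite{IMM} at $\beta=0$, $\beta=-\alpha$ and $\rho=-\alpha$.
\end{rem}

\subsection{Scaling limits without moment assumptions}

Now $h\in D$ is any function satisfying (H). We replace (G) by a tightness condition.

\begin{itemize}
\item[(T)] There is a nondecreasing $\omega:[0,\infty)\to[0,\infty)$ with $\int_0^1\omega(x)x^{-1}\dd x<\infty$ such that, for all large $s$,
\[
n(s)\big|1-\E\exp(\ii x\bar X(s)/a(s))\big|\le\omega(|x|),\qquad x\in\R.
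\]
\end{itemize}

Condition (G) implies (T) with $\omega(x)=\mathrm{const}\cdot x^2$.

A \emph{test} consists of times $0<u_1<\ldots<u_l$ and reals $z_j,z_j'$, $j\le l$. Given a test, put $\Xi_t:=\sum_j\big(z_jY^{(1)}_t(u_j)+z'_jY^{(2)}_t(u_j)\big)$. Let $\iota_t:=1-\xi/m_t$ if $\alpha\ge1$ and $\iota_t:=1$ if $\alpha<1$. For $y,\lambda\ge0$ define
\begin{gather*}
\zeta_t(y):=\frac1{a(t)}\sum_{j=1}^l\Big(z_j\bar X((u_j-y)t)+z_j'h((u_j-y)t)\,\iota_t\Big),\\
\Psi_t(y,\lambda):=n(t)\E\big[1-e^{\ii\zeta_t(y)-\lambda\xi/t}\big],\qquad\Psi_t(y):=\Psi_t(y,0),\qquad
\Theta_t:=\frac1{n(t)}\sum_{k\ge0}\Psi_t(S_k/t).
\end{gather*}
The function $\Psi_t$ is computed from a single pair $(X,\xi)$. For small $\eps>0$ put $K_\eps:=[0,u_l]\setminus\bigcup_j(u_j-\eps,u_j]$.

\begin{thm}\label{T3}
Assume {\rm(H)}, {\rm(T)} and $\alpha\in[1,2]$.
\begin{itemize}
\item[\rm(a)] If for each test $\Theta_t$ converges in probability to a constant $\Theta$, then the finite-dimensional distributions of $(Y^{(1)}_t,Y^{(2)}_t)$ converge, and $\E e^{\ii\Xi_t}\to e^{-\Theta}$.
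\item[\rm(b)] $Y_t(1)$ converges in distribution if, and only if, $\Theta_t$ converges in probability to a constant for each test with $l=1$, $u_1=1$ and $z_1=z_1'$.
\item[\rm(c)] If $\Psi_t\to\Psi$ continuously a.e., then $\Psi$ is integrable and $\Theta_t\tp\int_0^{u_l}\Psi(y)\dd y$. If $\mu<\infty$ and the law of $\xi$ is spread out, then always $\Theta_t-\int_0^{u_l}\Psi_t(y)\dd y\tp0$.
\end{itemize}
\end{thm}

\begin{thm}\label{T4}
Assume {\rm(H)}, {\rm(T)} and $\alpha\in(0,1)$. Suppose that $\Psi_t(\cdot,\lambda)\to\Psi(\cdot,\lambda)$ continuously a.e.\ for each test and each $\lambda\ge0$. Then the finite-dimensional distributions of $(Y^{(1)}_t,Y^{(2)}_t)$ converge, and the limit is described as follows. Put $\Psi^\eps(y,\lambda):=\Psi(y,\lambda)$ for $y\in K_\eps$ and $\Psi^\eps(y,\lambda):=\Phi(\lambda)$ otherwise. There is exactly one complex-valued measure $G^\eps$ on $[0,\infty)$ with $|G^\eps|\le U_\infty$ and
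\begin{equation}\label{volt}
\int e^{-\lambda y}\Psi^\eps(y,\lambda)\,G^\eps(\dd y)=1\quad\text{for all }\lambda>0,
\end{equation}
and $\E e^{\ii\Xi_t}\to1-\lim_{\eps\downarrow0}\int_{K_\eps}\Psi(y,0)G^\eps(\dd y)$. If $\Psi(y,\lambda)=\Phi(\lambda)+\psi(y)$, this limit equals $\E\exp\big(-\int\psi(y)\dd W^\leftarrow(y)\big)$.
\end{thm}

\section{Applications}

\begin{example}
Let $\alpha\in(1,2)$ and $X(t)=\1_{\{\eta>t\}}$, so that $Y$ counts the busy servers in a $G/G/\infty$ queue. Consider the critical case $\PP\{\eta>t\}\sim B^2n(t)/r(t)^2$, $B>0$. With $a(t)^2:=n(t)\PP\{\eta>t\}$, conditions (H) and (G) hold with $A=1$, $\rho=1-2/\alpha$ and $C(u,w)=(u\vee w)^\rho$. Hence $Y_t(u)\fdc V(u)+B\int_0^u(u-y)^\rho\dd\mathcal S_\alpha(y)$ with independent summands, for every joint law of $(\xi,\eta)$.
\end{example}

\begin{example}
Let $\PP\{\xi>x\}=x^{-2}$ for $x\ge1$, and let $X(s)=\xi\wedge(1+s)^p$ with $p\in(0,1/2)$. Here $\Var\xi=\infty$, $\Var[\xi\wedge c(t)]\sim\log t$, and $\Cov[\xi\wedge x,\xi\wedge x']=2\log x+O(1)$ for $1\le x\le x'$. With $a:=c$ we get $C=1$, $\rho=0$, $B=1$ and $A=\kappa=\sqrt{2p}$. So $Y_t\fdc\sqrt{1-2p}\,\mathcal S_2$. For a response with the same law but independent of $\xi$, the limit is $\sqrt{1+2p}\,\mathcal S_2$.
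\end{example}

\begin{example}
Let $\xi$ be standard exponential and $\eta$ an independent standard normal variable. Put $\vartheta(s):=\log\log(s+e)$ and $X(s)=1+(\xi-1)\cos\vartheta(s)+\eta\sin\vartheta(s)$. Then (H) and (G) hold with $a(t)=\sqrt t$, $A=B=1$ and $C=1$. Since $t^{-1}\int_0^t\gamma(s)\dd s=\cos\vartheta(t)+o(1)$, the variables $(Y(t)-t)/\sqrt t$ have no limit law. Apart from independence, all hypotheses of \cite[Theorem 2.4]{IMM} are met.
\end{example}

\begin{example}
Condition \eqref{lind} cannot be dropped from Theorem \ref{T1}. Let $\PP\{\xi>x\}=x^{-\alpha}$ for $x\ge1$, where $\alpha\in(1,2)$, and take $a(t)=c(t)=(t/\mu)^{1/\alpha}$. For $\eta$ distributed as $\xi$ put
\[
X(s)=\mu+c(s)\big(\1_{\{\eta>c(s)\}}-\PP\{\eta>c(s)\}\big).
\]
All of (H) and (G) holds except \eqref{lind}. Consider the tests in Theorem \ref{T3}(b) with $z_1=z$, and write $x_y:=(1-y)^{1/\alpha}$. If $\eta=\xi$, then
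\[
\Psi(y)=\int_0^\infty\big(1-e^{\ii zF(x,y)}+\ii zF(x,y)\big)\frac{\alpha\,\dd x}{x^{\alpha+1}},\qquad F(x,y):=x_y\1_{\{x>x_y\}}-x<0.
\]
If $\eta$ is independent of $\xi$, then $\Psi(y)=\Lambda_\alpha(z)+(1-e^{\ii zx_y}+\ii zx_y)/(1-y)$. In both cases $Y_t(1)$ converges, but only in the second does the L\'evy measure of the limit charge $(0,\infty)$.
\end{example}

\section{Proofs of main results}

We often write $n,c,a$ for $n(t),c(t),a(t)$. Let $\zeta_{t,k}$ be the copy of $\zeta_t$ built from $(X_k,\xi_k)$, and let $\mathcal F_k$ be generated by the first $k$ pairs. Define the measures $\nu_t(\dd y):=\nu(t\,\dd y)/n(t)$ and $U_t:=\E\nu_t$, so that $\Theta_t=\int\Psi_t\dd\nu_t$. A constant $s_*$ is fixed so large that (H), (T) and the Potter bounds used below hold on $[s_*,\infty)$. The lemmas of Section \ref{aux} do not depend on the present section.

\subsection{Proof of Theorem \ref{T3}}

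The first lemma absorbs the non-random centering into the response.

\begin{lemma}\label{lin}
If $\alpha\ge1$ and {\rm(H)} holds, then
\[
\frac1{m_ta(t)}\Big(\sum_{k\ge0}h(t-S_k)\xi_{k+1}-\int_0^th(y)\dd y\Big)\ \tp\ 0.
\]
\end{lemma}

\begin{proof}
Put $R_k:=t-S_k$. The expression in parentheses equals $\sum_{k:R_k\ge0}J_k$, where
\[
J_k:=\int_0^{\xi_{k+1}}\big(h(R_k)-h(R_k-x)\big)\dd x.
\]
Split $[0,t]$ into the blocks $I_i:=(\sigma_i/2,\sigma_i]$ with $\sigma_i:=2^{-i}t\ge4s_*$, $i\ge0$, and a remainder contained in $[0,4s_*]$. The sum of $|J_k|$ over the $R_k$ in the remainder is $\lesssim4s_*+\max\{\xi_{k+1}:0\le R_k\le4s_*\}$. This is tight by Lemma \ref{facts}(a), hence negligible.

Let $\xi_i^*:=\max\{\xi_{k+1}:R_k\in I_i\}$, and let $|\dd h|$ be the variation measure of $h$. If $R_k\in I_i$ and $\xi_{k+1}\le R_k/2$, then
\begin{equation}\label{Jk}
|J_k|\le\xi_{k+1}\,|\dd h|\big((R_{k+1},R_k]\big),
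\end{equation}
and these intervals are disjoint subsets of $(\sigma_i/4,\sigma_i]$. At most one $R_k\in I_i$ has $\xi_{k+1}>R_k/2$, since such a step leaves the block. For this one, $|J_k|\le\xi_{k+1}|h(R_k)|+\int_0^{R_k}|h|\lesssim\xi_{k+1}g(\sigma_i)$ by Karamata's theorem, as $\rho>-1$. Thus
\[
\sum_{R_k\in I_i}|J_k|\lesssim g(\sigma_i)\xi_i^*.
\]
By Lemma \ref{facts}(a,c), $\PP\{\xi_i^*>2^{iH/4}c(\sigma_i)\}\lesssim2^{-iH/8}$. By Potter's bound, $g(\sigma_i)c(\sigma_i)=m_{\sigma_i}a(\sigma_i)\lesssim2^{-iH/2}m_ta(t)$. So, outside an event of probability $\lesssim2^{-i_0H/8}$, the blocks with $i\ge i_0$ contribute $\lesssim2^{-i_0H/4}m_ta(t)$.

It remains to treat one block with fixed $i$. For $L\ge1$ we have $\PP\{\xi_i^*>Lc\}\lesssim L^{-1/2}$. Since $c=o(t)$, on $\{\xi_i^*\le Lc\}$ the bound \eqref{Jk} applies to the whole block when $t$ is large. Hence, on this event,
\[
\sum_{R_k\in I_i}|J_k|\le\int_{(\sigma_i/4,\sigma_i]}\xi_{\nu(t-s)}\1_{\{\xi_{\nu(t-s)}\le Lc\}}\,|\dd h|(\dd s).
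\]
For $\delta>0$ and every $x\ge0$, Lemma \ref{facts}(a,c) gives
\[
\PP\{\delta c<\xi_{\nu(x)}\le Lc\}\le2n(Lc)\PP\{\xi>\delta c\}=O(n(Lc)/n(t))=o(1).
\]
So the last integral has expectation $o(c(t)g(t))=o(m_ta(t))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $M_k:=\sum_{i<k}\zeta_{t,i+1}(S_i/t)$ and $x_k:=\Psi_t(S_k/t)/n$. Lemma \ref{lin}, applied at the times $u_jt$, gives $\Xi_t-M_\infty\tp0$. Further,
\[
\E\big[e^{\ii(M_{k+1}-M_k)}\,\big|\,\mathcal F_k\big]=1-x_k,\qquad\operatorname{Re}x_k\ge0,\qquad\Theta_t=\sum_kx_k.
\]
By Lemma \ref{env}, $\sup_k|x_k|\to0$ and $\E\sum_k|x_k|=O(1)$. Therefore $|\prod_k(1-x_k)-e^{-\Theta_t}|\le\sum_k|x_k|^2\tp0$. Lemma \ref{cond} now shows that, for any numbers $\theta_t$,
\begin{equation}\label{key}
\Theta_t-\theta_t\tp0\quad\text{implies}\quad\E e^{\ii\Xi_t}-e^{-\theta_t}\to0 .
\end{equation}

\emph{Proof of} (a) \emph{and of sufficiency in} (b). By Lemma \ref{env}, $\limsup_t\E|\Theta_t|\to0$ as $(z_j,z_j')_j\to0$. So $e^{-\Theta}$ is continuous at the origin, and \eqref{key} and L\'evy's theorem apply.

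\emph{Proof of} (c). By Lemma \ref{env}(b) we may replace $\Psi_t$ by $\Psi_t\1_{K_\eps}$, which is bounded; the integrability of $\Psi$ follows from Fatou's lemma. The measures $\nu_t$ converge in probability to Lebesgue measure. The first claim follows from Lemma \ref{cmt}, applied along a.s.\ convergent subsequences. The second follows from Lemma \ref{stone}.

\emph{Proof of necessity in} (b). Let $\varphi$ be the characteristic function of the limit of $Y_t(1)$. Take the test with $l=1$, $u_1=1$, $z_1=z_1'=z$, and put
\[
F_t(y):=\E\exp\Big(\ii\sum_{k\ge0}\zeta_{t,k+1}(y+S_k/t)\Big).
\]
Apply Lemma \ref{lin} at time $t':=(1-y)t$. Locally uniformly in $y\in[0,1)$ we get
\[
F_t(y)=\varphi\big(z(1-y)^H\big)e^{\ii zd_t(y)}+o(1),\qquad d_t(y):=\frac{m_{t'}^{-1}-m_t^{-1}}{a(t)}\int_0^{t'}h(s)\dd s.
\]
If $\alpha>1$, then $d_t=0$. If $\alpha=1$, then $m_t-m_{t'}=(c/n)(-\log(1-y)+o(1))$, whence
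\[
d_t(y)=-\log(1-y)\int_0^{1-y}\frac{h(xt)}{g(t)}\dd x+o(1).
\]
In both cases, by (H), $F_t$ is asymptotically equicontinuous on compact subsets of $[0,1)$.

Fix $\eps$ so small that $|\varphi(z\eps^H)|>1/2$, and put $\delta:=(1-\eps)/I$ for a large integer $I$. The constants in the $O$-terms below may depend on $\eps$ but not on $\delta$, provided $t$ is large. Let $\tau_0:=0$ and $\tau_i:=\nu(i\delta t)$ for $1\le i\le I$. Write $\E_i$ for expectation given $\mathcal F_{\tau_i}$. For fixed $i<I$ put
\[
N_i:=\tau_{i+1}-\tau_i,\qquad T_i:=\sum_{\tau_i\le k<\tau_{i+1}}x_k,\qquad e_k:=e^{\ii(M_k-M_{\tau_i})}.
\]
Here $x_k=O(1/n)$ by Lemma \ref{env}(a). Also $\E_iN_i^2\le\E\nu(\delta t)^2\le2U(\delta t)^2=O(\delta^2n^2)$. Hence $\E_i|T_i|^2=O(\delta^2)$.

The variables $e_{k+1}-e_k+e_kx_k$ are martingale differences with conditional variances $1-|1-x_k|^2\le2|x_k|$. By Doob's inequality, $\E_i\max_{\tau_i\le k\le\tau_{i+1}}|e_k-1|^2=O(\delta)$. By optional stopping and the Cauchy--Schwarz inequality,
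\begin{equation}\label{block}
\E_ie_{\tau_{i+1}}=1-\E_i\sum_{\tau_i\le k<\tau_{i+1}}e_kx_k=1-\E_iT_i+O(\delta^{3/2}).
\end{equation}
On the other hand, $F_t(S_{\tau_i}/t)=\E_i[e_{\tau_{i+1}}F_t(S_{\tau_{i+1}}/t)]$ by the strong Markov property. Since $S_{\tau_i}/t\tp i\delta$, equicontinuity gives
\[
F_t(i\delta)-F_t((i+1)\delta)\,\E_ie_{\tau_{i+1}}\to0\quad\text{in }L^1.
\]
For small $\delta$ we have $|\E_ie_{\tau_{i+1}}|\ge1/2$ by \eqref{block}. Backward induction from $i=I$ shows that $\liminf_t|F_t(i\delta)|>0$ for all $i\le I$. Consequently, $\E_iT_i$ differs from the non-random number $1-F_t(i\delta)/F_t((i+1)\delta)$ by $O(\delta^{3/2})+o(1)$ in $L^1$. Moreover, $\sum_{i<I}(T_i-\E_iT_i)$ has orthogonal terms, so its $L^2$-norm is $O(\delta^{1/2})$.

Thus $\sum_{i<I}T_i=\int_{K_\eps}\Psi_t\dd\nu_t$ is within $O(\delta^{1/2})+o(1)$ of its mean in $L^1$. Letting $\delta\downarrow0$ and then $\eps\downarrow0$, and using Lemma \ref{env}(b), we obtain $\Theta_t-\E\Theta_t\tp0$. By \eqref{key}, $e^{-\E\Theta_t}\to\varphi(z)$. As a function of $z$, $\E\Theta_t$ is the characteristic exponent of a compound Poisson law. Weak convergence of infinitely divisible laws entails convergence of their exponents \cite[Lemmas 7.7 and 7.8]{Sato}. Hence $\E\Theta_t$ converges.
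\end{proof}

\subsection{Proof of Theorem \ref{T4}}

Here $\Xi_t=\sum_k\zeta_{t,k+1}(S_k/t)$. Let $\Xi_t^\eps$ and $\Psi_t^\eps$ be defined with $\zeta_t^\eps:=\zeta_t\1_{K_\eps}$ in place of $\zeta_t$. By Lemma \ref{facts}(b),
\begin{equation}\label{cut}
\lim_{\eps\downarrow0}\limsup_{t\to\infty}\PP\{S_k/t\in[0,u_l]\setminus K_\eps\text{ for some }k\}=0,
\end{equation}
and $\Xi_t=\Xi_t^\eps$ outside this event. Put $\Phi_t(\lambda):=n\E[1-e^{-\lambda\xi/t}]$. By Lemma \ref{env}(a), there is $L<\infty$ with $\sup_y|\Psi_t^\eps(y,0)|\le L$ for large $t$. Then $|\Psi_t^\eps(y,\lambda)|\le L+\Phi_t(\lambda)$.

\emph{Existence.} Let $M_k:=\sum_{i<k}\zeta^\eps_{t,i+1}(S_i/t)$ and
\[
G_t(\dd y):=n^{-1}\sum_{k\ge0}\E\big[e^{\ii M_k};\,S_k/t\in\dd y\big],
\]
so that $|G_t|\le U_t$. Summing the differences of consecutive terms of $\E e^{\ii M_k-\lambda S_k/t}$, $k\ge0$, we obtain
\begin{equation}\label{tele}
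1=\int e^{-\lambda y}\Psi^\eps_t(y,\lambda)G_t(\dd y)\quad(\lambda>0),\qquad1-\E e^{\ii\Xi_t^\eps}=\int\Psi_t^\eps(y,0)G_t(\dd y).
\end{equation}
The Laplace transform of $U_t$ is $1/\Phi_t$, which tends to $1/\Phi$. So $e^{-\lambda y}U_t(\dd y)\to e^{-\lambda y}U_\infty(\dd y)$ weakly for each $\lambda>0$. Hence any sequence $t\to\infty$ has a subsequence along which $G_t$ converges vaguely to some $G^\eps$ with $|G^\eps|\le U_\infty$. By Lemma \ref{cmt} we may pass to the limit in \eqref{tele}. Thus $G^\eps$ solves \eqref{volt}, and along the subsequence
\begin{equation}\label{phieps}
\E e^{\ii\Xi^\eps_t}\to1-\int_{K_\eps}\Psi(y,0)G^\eps(\dd y).
\end{equation}

\emph{Uniqueness.} Let $G$ be the difference of two solutions, and let $\widehat G$ be its Laplace transform. Since
\[
\Psi_t^\eps(y,\lambda)-\Phi_t(\lambda)=n\E\big[(1-e^{\ii\zeta_t^\eps(y)})e^{-\lambda\xi/t}\big]
\]
and $q$ has Laplace transform $1/\Phi$, dominated convergence shows that the Laplace transforms of the functions
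\[
p_t(x):=\int n\E\big[(1-e^{\ii\zeta_t^\eps(y)})\,q(x-y-\xi/t)\big]G(\dd y)
\]
converge to $-\widehat G$ on $(0,\infty)$.

For $\lambda_0>0$ put $\|p\|:=\int e^{-\lambda_0x}|p(x)|\dd x$ and $\|G\|:=\int e^{-\lambda_0y}|G|(\dd y)<\infty$. Then $\|q\|\lesssim\lambda_0^{-\alpha}$. As $q$ decreases on $(0,\infty)$, the unweighted $L^1$-norm of $q(\cdot-x)-q$ is $2U_\infty([0,x])$. Hence
\[
\|q(\cdot-x)-q\|\lesssim(x\wedge\lambda_0^{-1})^\alpha.
\]
Also $n\E|1-e^{\ii\zeta_t^\eps(y)}|^2=2\operatorname{Re}\Psi_t^\eps(y,0)\le2L$. Write $q(\cdot-\xi/t)=q+(q(\cdot-\xi/t)-q)$ and apply the Cauchy--Schwarz inequality to the second term. With Lemma \ref{facts}(b) this yields
\begin{align*}
\limsup_t\|p_t\|&\lesssim\|G\|\Big(L\lambda_0^{-\alpha}+L^{1/2}\lim_t\big(n\E[((\xi/t)\wedge\lambda_0^{-1})^{2\alpha}]\big)^{1/2}\Big)\\
&\lesssim\|G\|\big(L\lambda_0^{-\alpha}+L^{1/2}\lambda_0^{-\alpha/2}\big),
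\end{align*}
with constants depending on $\alpha$ only. So $\limsup_t\|p_t\|\le\|G\|/2$ if $\lambda_0$ is large. By the Stone--Weierstrass theorem, $e^{-\lambda_0x}p_t(x)\dd x\to-e^{-\lambda_0x}G(\dd x)$ vaguely. Total variation is lower semicontinuous under vague convergence, so $\|G\|\le\|G\|/2$ and $G=0$.

\emph{Conclusion.} Now \eqref{phieps} holds as $t\to\infty$. By \eqref{cut}, its right-hand side converges as $\eps\downarrow0$, and $\E e^{\ii\Xi_t}$ has the same limit. The approximation is uniform in $(z_j,z_j')_j$. By Lemma \ref{env}(a), the right-hand side of \eqref{phieps} tends to $1$ as $(z_j,z_j')_j\to0$. So the limit is continuous at the origin, and L\'evy's theorem applies.

Finally, suppose $\Psi(y,\lambda)=\Phi(\lambda)+\psi(y)$. Put $\psi^\eps:=\psi\1_{K_\eps}$ and $E_s:=\exp(-\int_0^s\psi^\eps(W(x))\dd x)$. Then $|E_s|\le1$, because $\operatorname{Re}\psi\ge0$. The process $e^{-\lambda W(s)}+\Phi(\lambda)\int_0^se^{-\lambda W(x)}\dd x$ is a martingale. By integration by parts, so is
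\[
E_se^{-\lambda W(s)}+\int_0^s\big(\Phi(\lambda)+\psi^\eps(W(x))\big)E_xe^{-\lambda W(x)}\dd x.
\]
Taking expectations and letting $s\to\infty$ shows that $G^\eps(\dd y)=\int_0^\infty\E[E_s;W(s)\in\dd y]\dd s$ solves \eqref{volt}. For this measure,
\[
1-\int\psi^\eps\dd G^\eps=\E E_\infty=\E\exp\Big(-\int\psi^\eps\dd W^\leftarrow\Big).
\]
Almost surely $\int\psi^\eps\dd W^\leftarrow=\int\psi\,\dd W^\leftarrow$ for all small $\eps$, which completes the proof.\qed

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}

Fix a test and put
\[
\chi_t(y):=a^{-1}\sum_jz_j\bar X((u_j-y)t),\qquad b_t(y):=\sum_jz_j'h((u_j-y)t)/g(t).
\]
With $\tilde\xi_t$ as in Lemma \ref{facts}, we have $\zeta_t=\chi_t-b_t\tilde\xi_t$ for $\alpha\ge1$ and $\zeta_t=\chi_t+b_t/n$ for $\alpha<1$. All limit relations in $y$ below are uniform on each $K_\eps$. By (G),
\begin{gather*}
b_t(y)\to b(y):=B\sum_jz_j'(u_j-y)_+^\rho,\qquad n\E\chi_t(y)^2\to\Sigma(y):=A^2\sum_{i,j}z_iz_jC(u_i-y,u_j-y),\\
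n\E[\chi_t(y)^2\1_{\{|\chi_t(y)|>\delta\}}]\to0\quad\text{for all }\delta>0 .
\end{gather*}
For the last relation use $x^2\1_{\{|x|>\delta\}}\le l^2\sum_jx_j^2\1_{\{|x_j|>\delta/l\}}$, where $x=x_1+\ldots+x_l$. It follows that $n\E[1-e^{\ii\chi_t(y)}]\to\Sigma(y)/2$.

The process $\bar X$ is right-continuous in $L^2$, because its paths and $v$ are right-continuous. So $u\mapsto C(u,u+w)$ is right-continuous, being a locally uniform limit of such functions. Hence $\Sigma$ has at most countably many discontinuities, and the above limits hold continuously a.e.

\begin{proof}[Proof of Theorem \ref{T1}]
For $\delta,\delta'>0$,
\[
n\E[(1\wedge|\chi_t|)(1\wedge|\tilde\xi_t|)]\le\frac n\delta\E[\chi_t^2\1_{\{|\chi_t|>\delta\}}]+\delta n\PP\{|\tilde\xi_t|>\delta'\}+\big(n\E\chi_t^2\cdot n\E[\tilde\xi_t^2\1_{\{|\tilde\xi_t|\le\delta'\}}]\big)^{1/2}.
\]
Let $t\to\infty$, then $\delta\downarrow0$, then $\delta'\downarrow0$. By Lemma \ref{facts}(d), the left-hand side tends to zero. This is the step that needs $\alpha<2$. Now use the identity
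\[
1-ww'=(1-w)+(1-w')-(1-w)(1-w')
\]
with $w=e^{\ii\chi_t}$. Take $w'=e^{-\ii b_t\tilde\xi_t}$ if $\alpha\ge1$, and $w'=e^{-\lambda\tilde\xi_t}$ if $\alpha<1$. The product term is negligible by the above. Therefore
\[
\Psi_t(y)\to\tfrac12\Sigma(y)+\Lambda_\alpha(b(y))\quad(\alpha\ge1),\qquad\Psi_t(y,\lambda)\to\Phi(\lambda)+\tfrac12\Sigma(y)-\ii b(y)\quad(\alpha<1).
\]
By Theorems \ref{T3}(a,c) and \ref{T4}, $\E e^{\ii\Xi_t}$ converges to
\[
\exp\Big(-\int\big(\tfrac12\Sigma+\Lambda_\alpha(b)\big)\dd y\Big)\qquad\text{or}\qquad\E\exp\Big(-\int\big(\tfrac12\Sigma-\ii b\big)\dd W^\leftarrow\Big),
\]
respectively. These are the characteristic functions of the stated limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\xi_t'$ be as in Lemma \ref{facts}(c). That lemma gives $n\E|\tilde\xi_t-\xi_t'|\to0$ and $n\E\xi_t'^2\to1$. It also gives $n\E[\xi_t'^2\1_{\{|\xi'_t|>\delta\}}]\to0$, since $|\xi_t'|\le1$ and $n\PP\{\xi>\delta c\}\to0$. Hence
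\[
\Psi_t(y)=\tfrac n2\E[(\chi_t(y)-b_t(y)\xi'_t)^2]+o(1).
\]
For $s\in[\eps t,u_lt]$ we have $\E[(\xi\wedge c(t)-\xi\wedge c(s))^2]=o(c^2/n)$ and $\Var[\xi\wedge c(s)]\sim c^2/n$. Moreover, $nv(s)/a^2=A^2(s/t)^{2\rho}+o(1)$. So $n\E[\bar X(s)\xi_t']/a=A(s/t)^\rho\gamma(s)+o(1)$, and
\begin{equation}\label{psi2}
\Psi_t(y)=\tfrac12\Sigma(y)+\tfrac12b(y)^2-A\,b(y)\sum_jz_j(u_j-y)_+^\rho\,\gamma((u_j-y)t)+o(1).
\end{equation}
If $AB=0$, the third term vanishes and we conclude as for Theorem \ref{T1}. Let $AB\ne0$.

Assume (iii). By Lemma \ref{taub} with $p=0$, applied at the times $u_jt$, we may replace $\gamma$ by $\kappa$ when integrating \eqref{psi2} over $K_\eps$ against $\nu_t$. With Lemma \ref{env}(b) this gives
\[
\Theta_t\tp\int_0^{u_l}\Big(\tfrac12\Sigma(y)+\tfrac12b(y)^2-\kappa A\,b(y)\sum_jz_j(u_j-y)_+^\rho\Big)\dd y.
\]
Theorem \ref{T3}(a) yields (ii) with the stated limit. Clearly (ii) implies (i).

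Assume (i), and take $l=1$ and $u_1=z_1=z_1'=1$. Note that $2\rho=2H-1>-1$. In the notation of Lemma \ref{taub}, \eqref{psi2} together with Lemma \ref{env}(b) and \eqref{small} gives
\[
\Theta_t-\frac{A^2+B^2}{4H}+AB\,I_{2\rho}(t)\tp0.
\]
By Theorem \ref{T3}(b), $I_{2\rho}(t)$ converges in probability to a constant. Now (iii) follows from Lemma \ref{taub}.

If $\gamma(t)\to\kappa$, then (iii) holds because $\nu(t)-\nu(t-s)$ is tight for each fixed $s$. The assertion on spread-out laws follows from Lemma \ref{stone}.
\end{proof}

\section{Auxiliary results}\label{aux}

We start with standard facts on renewal processes and domains of attraction. Put $\tilde\xi_t:=\xi/t$ if $\alpha<1$ and $\tilde\xi_t:=(\xi-m_t)/c(t)$ if $\alpha\ge1$.

\begin{lemma}\label{facts}
\begin{itemize}
\item[\rm(a)] The expected number of $S_k$ in an interval $I$ of length $s$ is at most $U(s)\le2n(s)$. Hence $\PP\{S_k\in I,\ \xi_{k+1}>x\text{ for some }k\}\le2n(s)\PP\{\xi>x\}$.
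\item[\rm(b)] Let $\alpha<1$. Then $n\E[1-e^{-\lambda\xi/t}]\to\Phi(\lambda)$ and $n\E[((\xi/t)\wedge x)^{2\alpha}]\to2x^\alpha$. Also, $(t-S_{\nu(t)-1})/t$ converges in distribution to a beta law.
\item[\rm(c)] Let $\alpha\ge1$. Then $n$ and $c$ are regularly varying of indices $1$ and $1/\alpha$, $c=o(t)$, $nm_t\sim t$, $\nu(ty)/n\tp y$ and $S_{\nu(t)}/t\tp1$. Locally uniformly in $\theta$, $n\E[1-e^{-\ii\theta\tilde\xi_t}]\to\Lambda_\alpha(\theta)$. Put
\[
\xi_t':=(\xi\wedge c-\E[\xi\wedge c])/c,\qquad\xi_t'':=(\xi-c)_+/c.
\]
Then $n\E\xi_t'^2$, $n\PP\{\xi>\delta c\}$ and $n\E[(\xi_t'')^p]$ are bounded for $\delta>0$ and $0<p<\alpha$. The last two tend to zero if $\alpha=2$. In particular, $n\PP\{\xi>xc\}\lesssim x^{-1/2}$ for $x\ge1$.
\item[\rm(d)] Let $\alpha<2$ and $\delta>0$. Then $n\PP\{|\tilde\xi_t|>\delta\}=O(1)$ and $\limsup_tn\E[\tilde\xi_t^2\1_{\{|\tilde\xi_t|\le\delta\}}]\lesssim\delta^{2-\alpha}$.
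\end{itemize}
\end{lemma}

Part (a) follows from the strong Markov property and Wald's identity for the steps $\xi_k\wedge s$. The last claim in (b) is the Dynkin--Lamperti theorem \cite[Theorem 8.6.3]{BGT}. The rest follows from Karamata's theorem and the description of domains of attraction in \cite[Section XVII.5]{Feller}. For $\alpha=1$, note that $t\PP\{\xi>t\}=o(\E[\xi\wedge t])$ gives $c=o(t)$. Potter's bound then gives
\[
t/n-m_t=\int_c^t\PP\{\xi>x\}\dd x\lesssim(c/n)(t/c)^{1/2}=o(t/n).
\]

\begin{lemma}\label{env}
Assume {\rm(H)} and {\rm(T)}, and let $\varrho:=\max_j(|z_j|\vee|z_j'|)$.
\begin{itemize}
\item[\rm(a)] $\limsup_t\sup_{y\in K_\eps}|\Psi_t(y)|$ is finite and tends to zero as $\varrho\to0$.
\item[\rm(b)] If $\alpha\ge1$, then $\sup_y|\Psi_t(y)|=o(n)$ and, uniformly for bounded $\varrho$,
\[
\lim_{\eps\downarrow0}\limsup_{t\to\infty}\int_{[0,u_l]\setminus K_\eps}|\Psi_t(y)|\,(\dd y+U_t(\dd y))=0.
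\]
\end{itemize}
\end{lemma}

\begin{proof}
For a real random variable $\eta$ put $N(\eta):=|1-\E e^{\ii\eta}|$. We have $\E|1-e^{\ii\eta}|^2\le2N(\eta)$. Expanding $(1-e^{\ii\eta_1})(1-e^{\ii\eta_2})$ gives $N(\eta_1+\eta_2)\le2N(\eta_1)+2N(\eta_2)$. Hence
\[
|\Psi_t(y)|\lesssim n(t)\sum_{j:u_j\ge y}w_t((u_j-y)t),\qquad w_t(s):=\sup_{|z|\le\varrho}\Big(N\Big(\frac{z\bar X(s)}{a(t)}\Big)+N\Big(\frac{zh(s)\iota_t}{a(t)}\Big)\Big).
\]
For $\alpha<1$, part (a) now follows from (T), (H), regular variation and $\omega(0+)=0$.

Let $\alpha\ge1$. We have $\tilde\xi_s=\xi_s'+\xi_s''$ for $\alpha=1$ and $\tilde\xi_s=\xi_s'+\xi_s''-\E\xi''_s$ for $\alpha>1$. So Lemma \ref{facts}(c) gives $n(s)N(x\tilde\xi_s)\lesssim|x|^{1/2}+x^2$. For $s_*\le s\le u_lt$ write
\[
\frac{h(s)\iota_t}{a(t)}=-d\Big(\tilde\xi_s+\frac{m_s-m_t}{c(s)}\Big),\qquad d:=\frac{h(s)c(s)}{m_ta(t)}.
\]
By (H) and Potter's bound, $|d|\lesssim a(s)/a(t)\lesssim(s/t)^{H/2}$. For $\alpha>1$ we have $m_s=m_t$. For $\alpha=1$, Potter's bound gives
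\[
|m_s-m_t|=\Big|\int_{c(s)}^{c(t)}\PP\{\xi>x\}\dd x\Big|\lesssim\frac{c(s)}{n(s)}\Big(\frac ts\Big)^{H/4}.
\]
Together with (T), this shows that for $s_*\le s\le u_lt$
\[
n(s)w_t(s)\lesssim\omega_\varrho(s/t),\qquad\omega_\varrho(x):=\omega(\mathrm{const}\cdot\varrho x^{H/2})+(\varrho^{1/2}+\varrho^2)x^{H/4}.
\]
Note that $\sum_i\omega_\varrho(2^{-i})<\infty$. Further, $w_t\to0$ uniformly on bounded sets, because $a(t)\to\infty$ and $X$ has locally bounded paths. This proves (a) and the first claim in (b).

For the second claim consider $y\in(u_j-\eps,u_j]$. The terms with indices other than $j$ are bounded there, so they contribute $O(\eps)$. For the $j$th term, split the range of $s=(u_j-y)t$ into the blocks $(\sigma/2,\sigma]$ with $\sigma=2^{-i}\eps t\ge2s_*$, and a remainder contained in $[0,2s_*]$. The values of $y$ corresponding to a block have measure $\lesssim n(\sigma)/n(t)$ under both $U_t$ and $\dd y$, and those corresponding to the remainder have measure $O(1/n(t))$. So the $j$th term contributes $\lesssim\sum_i\omega_\varrho(2^{-i}\eps)+o(1)$.
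\end{proof}

The next lemma is a form of the principle of conditioning \cite{Jak}.

\begin{lemma}\label{cond}
For each $t$ let $(M_k)_{k\ge0}$ be a real adapted sequence with $M_0=0$ which is a.s.\ eventually constant. Put $P_k:=\prod_{i<k}\E[e^{\ii(M_{i+1}-M_i)}|\mathcal F_i]$. If $P_\infty-\pi_t\tp0$ for numbers $\pi_t$ with $\liminf_t|\pi_t|>0$, then $\E e^{\ii M_\infty}-\pi_t\to0$.
\end{lemma}

\begin{proof}
Take $0<\delta<\liminf_t|\pi_t|$ and the stopping time $\tau:=\inf\{k:|P_{k+1}|<\delta\}$. The martingale $e^{\ii M_{k\wedge\tau}}/P_{k\wedge\tau}$ is bounded by $1/\delta$, so $\E[e^{\ii M_\tau}/P_\tau]=1$. Since $|P_k|$ is nonincreasing, $\PP\{\tau<\infty\}\to0$, and the claim follows.
\end{proof}

\begin{lemma}\label{cmt}
Let finite measures $\pi_t$ converge weakly to an absolutely continuous measure, and let complex measures $G_t$ with $|G_t|\le\pi_t$ converge weakly to $G$. If uniformly bounded measurable functions $\psi_t$ converge to $\psi$ continuously a.e., then $\int\psi_t\dd G_t\to\int\psi\,\dd G$.
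\end{lemma}

This is the extended continuous mapping theorem \cite[Theorem 5.5]{Bill}, applied to the nonnegative measures $\pi_t$, $\pi_t+\operatorname{Re}G_t$ and $\pi_t+\operatorname{Im}G_t$.

\begin{lemma}\label{stone}
Let $\mu<\infty$ and let the law of $\xi$ be spread out. If $\psi_t$ are uniformly bounded measurable functions vanishing outside a fixed interval $[0,u]$, then $\int\psi_t\dd\nu_t-\int\psi_t\dd y\to0$ in $L^2$.
\end{lemma}

\begin{proof}
We may assume $\psi_t$ real. By Stone's decomposition \cite{Stone}, $U$ is the sum of a finite measure and a measure with a bounded density tending to $1/\mu$. So $U_t$ converges to Lebesgue measure in total variation on $[0,u]$. Hence $\E\int\psi_t\dd\nu_t=\int\psi_t\dd y+o(1)$, and
\[
\E\Big(\int\psi_t\dd\nu_t\Big)^2=2\iint\psi_t(x)\psi_t(x+y)U_t(\dd y)U_t(\dd x)+O(1/n)=\Big(\int\psi_t\dd y\Big)^2+o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{taub}
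Let $\mu<\infty$, $p>-1$, and let $\gamma$ be bounded and measurable. Put
\[
Q_t:=\frac1{n(t)}\sum_{k<\nu(t)}\gamma(t-S_k)\,\delta_{1-S_k/t},\qquad I_p(t):=\int_{[1/t,1]}x^pQ_t(\dd x).
\]
Then
\begin{equation}\label{small}
\E\int_{[1/t,\eps]}x^p|Q_t|(\dd x)\lesssim\eps^{1+p}.
\end{equation}
If $I_p(t)\tp\kappa/(1+p)$, then $\int\psi\,\dd Q_t\tp\kappa\int_0^1\psi(x)\dd x$ for every Riemann integrable $\psi$ on $[0,1]$.
\end{lemma}

\begin{proof}
The bound \eqref{small} follows from Lemma \ref{facts}(a) by summing over dyadic blocks. Fix $x\in(0,1)$ and put $t':=t-S_{\nu((1-x)t)}$, so that $t'/t\tp x$. By the strong Markov property, given $t'=s>1$, the integral $\int_{[1/t,x)}y^pQ_t(\dd y)$ is distributed as $(s/t)^p(n(s)/n(t))I_p(s)$. So it converges in probability to $\kappa\int_0^xy^p\dd y$.

This proves the claim when $\psi(y)y^{-p}$ is a step function vanishing near zero. The measure $|Q_t|$ is dominated by a constant multiple of the reflected measure $\nu_t$, which converges in probability to Lebesgue measure. The general case therefore follows by approximation.
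\end{proof}

\end{document}
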